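\documentclass[12pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathrsfs}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{example}[proposition]{Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\roman{enumi}.)}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ins}{\mathrm{i}}
\newcommand{\Lie}{\mathscr{L}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}

\title{Compact Symplectic Manifolds with a Twist Star Product}
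\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to finite coverings, the compact symplectic manifolds which can be
quantized by a Drinfel'd twist of a real Lie algebra: they are the compact quotients of
symplectic Lie groups by discrete subgroups. Previously it was known that such a manifold
is homogeneous. We prove that the symmetry is effectively solvable and unimodular and
that the manifold carries a complete affine structure. For nilpotent fundamental groups,
and for the diffeomorphism types in dimension four, no covering is needed in the answer.
For complex Lie algebras of complex vector fields we show that the symplectic form is exact
on the universal covering. This excludes the complex projective spaces for every Lie
algebra. In contrast to the real case, every compact symplectic surface of positive genus
admits a complex twist star product.
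\end{abstract}

\section{Introduction}

\subsection*{Drinfel'd Twists and Known Obstructions}

Let $(M,\omega)$ be a symplectic manifold and let $\K$ be $\R$ or $\C$. A
\textit{symmetry} of $M$ is a $\K$-Lie algebra $\g$, of any dimension, together with a
Lie algebra homomorphism $\phi\colon\g\to\Gamma^\infty(TM\otimes\K)$. It is not required to
preserve $\omega$. A \textit{Drinfel'd twist} is an element
$\mathcal{F}=1\otimes1+\mathcal{O}(\hbar)$ of
$(\mathscr{U}\g\otimes\mathscr{U}\g)[[\hbar]]$ satisfying
\[
(\mathcal{F}\otimes1)(\Delta\otimes\mathrm{id})(\mathcal{F})
=(1\otimes\mathcal{F})(\mathrm{id}\otimes\Delta)(\mathcal{F}),\qquad
(\epsilon\otimes\mathrm{id})(\mathcal{F})=1=(\mathrm{id}\otimes\epsilon)(\mathcal{F}).
\]
These data define an associative product
\begin{equation}
f\star g=(\mathcal{F}_1^{-1}\rhd f)\cdot(\mathcal{F}_2^{-1}\rhd g)
\end{equation}
on $\mathscr{C}^\infty(M,\K)[[\hbar]]$, written in leg notation. If
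$f\star g-g\star f=\hbar\{f,g\}+\mathcal{O}(\hbar^2)$ for the Poisson bracket of $\omega$,
we call $\star$ a \textit{twist star product} on $(M,\omega)$. It is said to be
\textit{real} or \textit{complex} according to $\K$.

The existence problem for such products is the subject of Chapter~3 of Weber's thesis
\cite{Weber}, which contains two kinds of obstructions. Bieliavsky, Esposito, Waldmann and
Weber \cite{BEWW} showed that a connected compact symplectic manifold with a real twist
star product is a homogeneous space. They deduced that the surfaces of genus $g>1$ and the
$2$-sphere have none. D'Andrea and Weber \cite{DW} showed that no twist on
$\mathscr{U}\g$ quantizes $(M,\omega)$ if there is an equivariant line bundle with
non-zero Chern class. This rules out $\mathbb{CP}^n$ for
$\g=\mathfrak{gl}_{n+1}(\C)$. To our knowledge these are the strongest results so far. They
do not say which homogeneous spaces occur, and they leave open $\mathbb{CP}^n$, $n>1$,
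for general Lie algebras, a case suggested in the outlook of \cite{WeberMaster}.

\subsection*{The Classification}

A \textit{symplectic Lie group} is a connected and simply connected Lie group $G$ with a
left-invariant symplectic form. If $\Gamma\subseteq G$ is discrete and cocompact, we call
$\Gamma\backslash G$ with the induced form a \textit{compact quotient} of $G$. Compact
quotients carry real twist star products by a theorem of Drinfel'd. Our main result is that
there are essentially no other compact examples.

\begin{thmA}
A connected compact symplectic manifold $(M,\omega)$ of dimension $2n$ admits a real twist
star product if and only if $M=H\backslash G$ for a solvable unimodular symplectic Lie group
$G$ and a closed subgroup $H$, such that $G\to M$ is a Poisson map. In this case
\begin{enumerate}
\item $M$ is the quotient of $\R^{2n}$ by a solvable group of affine transformations, acting
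freely and properly, and $\omega$ has polynomial coefficients on $\R^{2n}$;
\item a finite regular covering of $(M,\omega)$ with Abelian deck group is
symplectomorphic to a compact quotient of a symplectic Lie group.
\end{enumerate}
In particular, a connected compact symplectic manifold has a finite covering with a real
twist star product if and only if it is finitely covered by a compact quotient of a
symplectic Lie group.
\end{thmA}

The covering cannot be omitted from ii.), and ii.) alone does not imply the existence of a
twist star product on $M$ (Example~\ref{ex:sharp}). We do not give an intrinsic list of the
admissible finite quotients in general, but we do so in two cases.

\begin{thmB}
Let $M$ be a connected compact manifold.
\begin{enumerate}
\item If $\pi_1(M)$ is nilpotent, a symplectic form $\omega$ on $M$ admits a real twist star
product if and only if $(M,\omega)$ is a compact quotient of a nilpotent symplectic Lie group.
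\item If $\dim M=4$, some symplectic form on $M$ admits a real twist star product if and only
if $M$ is orientable and diffeomorphic to a $\mathbb{T}^2$-bundle over $\mathbb{T}^2$.
\end{enumerate}
\end{thmB}

Complex vector fields have no flows, so the argument of \cite{BEWW} does not apply to complex
twist star products. It turns out that the obstruction for the sphere survives in much greater
generality, while the one for higher genus disappears.

\begin{thmC}
\begin{enumerate}
\item If a symplectic manifold $(M,\omega)$ admits a real or complex twist star product, then
$\omega$ is exact on the universal covering and the real Pontryagin classes of $M$ vanish. In
particular, no symplectic form on $\mathbb{CP}^n$, or on any compact manifold with finite
fundamental group, admits a twist star product for any Lie algebra.
\item A connected compact symplectic surface admits a complex twist star product if and only
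if its genus is positive. The Lie algebra can be taken Abelian of dimension two.
\end{enumerate}
\end{thmC}

\subsection*{Organization of the Paper}

In Section~\ref{sec:MC} we attach a Maurer-Cartan form to a twist star product and prove
Theorem~C. Section~\ref{sec:solv} shows that in the real compact case the symmetry is
solvable. The difficulty is that it need not preserve $\omega$, nor a priori any volume form,
so that the theory of compact homogeneous symplectic manifolds \cite{ZB} is not available. In
Section~\ref{sec:class} we prove unimodularity and complete the proof of Theorem~A.
Section~\ref{sec:ex} contains Theorem~B and the examples. Classical ingredients are credited
where they enter.

\subsection*{Notation}

Manifolds are connected, of positive dimension and without boundary, and $\tilde M$ is the
universal covering of $M$. Tensors on $M$ and their lifts to $\tilde M$ have the same name.
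We write $\xi\wedge\eta=\xi\otimes\eta-\eta\otimes\xi$. The Poisson bivector of $\omega$ is
$\Pi$. Thus $a^\sharp=\Pi(\cdot,a)$ satisfies $\omega(a^\sharp,\cdot)=a$ for every covector
$a$. The evaluation of a symmetry at $p\in M$ is $\phi_p\colon\g\to T_pM\otimes\K$ and
$\h_p=\ker\phi_p$. Left- and right-invariant tensors on a Lie group carry superscripts $L$
and $R$.

\section{The Maurer-Cartan Form of a Twist Star Product}\label{sec:MC}

This section applies to both ground fields and does not require compactness. We first recall
the passage from twists to classical $r$-matrices, i.e. to elements $r\in\Lambda^2\g$ with
$\llbracket r,r\rrbracket=0$. For i.) and ii.) below see \cite{Dr}, \cite{BEWW}~Sec.~2 and
\cite{Weber}~Sec.~3.2. Part iii.) is \cite{Dr}~Thm.~6, see also \cite{ESW}.

\begin{lemma}\label{lem:r}
\begin{enumerate}
\item If $\mathcal{F}=1\otimes1+\hbar F+\mathcal{O}(\hbar^2)$ is a twist, then $r=F_{21}-F$ is
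a classical $r$-matrix, and the Poisson bivector of the product induced by $\phi$ is $\phi(r)$.
\item The support $\g_r=\{(\alpha\otimes\mathrm{id})(r)\mid\alpha\in\g^*\}$ of a classical
$r$-matrix is a finite-dimensional Lie subalgebra, and $r\in\Lambda^2\g_r$ is non-degenerate.
\item Every non-degenerate classical $r$-matrix arises from a twist as in i.).
\end{enumerate}
\end{lemma}

Hence $(M,\omega)$ admits a twist star product if and only if $\Pi=\phi(r)$ for some symmetry
and some classical $r$-matrix. Passing to the support, we may assume that $\g$ is
finite-dimensional and $r$ is non-degenerate. If we first replace $\g$ by $\phi(\g)$, then
$\phi$ is injective in addition, and we call the result the \textit{reduced symmetry}.

For non-degenerate $r$ we set $\alpha^\sharp=r(\cdot,\alpha)$ and define
$\beta\in\Lambda^2\g^*$ by $\beta(\alpha^\sharp,\cdot)=\alpha$ for all $\alpha\in\g^*$. The
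equation $\llbracket r,r\rrbracket=0$ is equivalent to the cocycle condition
\begin{equation}\label{eq:cocycle}
\beta([\xi,\eta],\zeta)+\beta([\eta,\zeta],\xi)+\beta([\zeta,\xi],\eta)=0.
\end{equation}

\begin{proposition}\label{prop:MC}
Let $\Pi=\phi(r)$ with $r$ non-degenerate. There is a $\g$-valued $1$-form $\theta$ on $M$
such that
\begin{align}
\phi_p(\theta(v))&=v,\qquad \beta(\theta(v),\xi)=\omega(v,\phi_p(\xi)),\label{eq:theta}\\
\dd\theta(v,w)&=-[\theta(v),\theta(w)]\label{eq:MC}
\end{align}
for all $v,w\in T_pM$ and $\xi\in\g$. In particular $\omega(v,w)=\beta(\theta(v),\theta(w))$,
and $\g=\h_p\oplus\theta(T_pM\otimes\K)$ is a $\beta$-orthogonal decomposition.
\end{proposition}

\begin{proof}
Define $\theta(a^\sharp)=(\phi_p^*a)^\sharp$ for covectors $a$ at $p$. Then \eqref{eq:theta}
follows from $\Pi=\phi(r)$ and the definitions, and it implies the last two statements. By
\eqref{eq:theta} we have $\ins_{\phi(\xi)}\omega=-\beta(\theta,\xi)$, and therefore
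\[
\Lie_{\phi(\xi)}\omega=-\beta(\dd\theta,\xi).
\]
We compute the left-hand side in a second way. Let $v=a^\sharp$, $w=b^\sharp$, $x=\theta(v)$
and $y=\theta(w)$. Since $\omega$ is inverse to $\Pi$ and
$\Lie_{\phi(\xi)}\Pi=\phi(\ad_\xi r)$,
\begin{align*}
(\Lie_{\phi(\xi)}\omega)(v,w)
&=-(\Lie_{\phi(\xi)}\Pi)(a,b)=-(\ad_\xi r)(\phi_p^*a,\phi_p^*b)\\
&=-\beta([\xi,x],y)-\beta(x,[\xi,y])=\beta([x,y],\xi),
\end{align*}
where we used \eqref{eq:cocycle} in the last step. As $\beta$ is non-degenerate,
\eqref{eq:MC} follows.
\end{proof}

Let $G$ be the simply connected Lie group integrating $\g$, where $\g$ is regarded as a real
Lie algebra, and fix $\tilde p_0\in\tilde M$. By \eqref{eq:MC} there is a unique smooth map
\begin{equation}\label{eq:D}
D\colon\tilde M\to G,\qquad D(\tilde p_0)=e,
\end{equation}
which pulls back the left Maurer-Cartan form to $\theta$. It satisfies $D^*\beta^L=\omega$.

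A $\K$-vector bundle is \textit{equivariant} if its sections carry a representation
$\xi\mapsto L_\xi$ of $\g$ with $L_\xi(fs)=\phi(\xi)(f)s+fL_\xi s$. Part ii.) of the next
theorem extends the obstruction of \cite{DW} to bundles of any rank. The connection in its
proof is due to Boucetta \cite{Boucetta} in the case of the real cotangent bundle, and it
appears for the $2$-torus in \cite{DW}.

\begin{theorem}\label{thm:general}
Let $(M,\omega)$ carry a real or complex twist star product. Then
\begin{enumerate}
\item $\omega$ is exact on $\tilde M$;
\item every equivariant vector bundle admits a flat connection. In particular, the real
Pontryagin classes of $M$ vanish.
\end{enumerate}
\end{theorem}

\begin{proof}
We restrict to the support of $r$. The $\K$-valued form $\beta^L$ is closed by
\eqref{eq:cocycle}, and the second de Rham cohomology of a simply connected Lie group is zero.
Hence $\omega=D^*\beta^L$ is exact on $\tilde M$.

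For ii.) set $\nabla_vs=(L_{\theta(v)}s)(p)$ for $v\in T_pM$. This is a connection because
$\phi_p(\theta(v))=v$. In a basis $e_a$ of $\g$ it reads
$\nabla_X=\sum_a\theta^a(X)L_{e_a}$, so that
\[
[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}
=\sum_a\big(\dd\theta(X,Y)+[\theta(X),\theta(Y)]\big)^aL_{e_a}=0.
\]
The bundle $TM\otimes\K$ is equivariant with $L_\xi=[\phi(\xi),\cdot\,]$, and Chern-Weil theory
gives the last claim.
\end{proof}

A symplectic form on a compact manifold is not exact, so $\tilde M$ cannot be compact. This
proves Theorem~C~i.) and excludes the sphere. The remaining part of Theorem~C is the following
construction. It does not contradict \cite{BEWW}, where the Lie algebra is real.

\begin{proposition}\label{prop:surface}
Every compact symplectic surface $(\Sigma,\omega)$ of positive genus admits commuting complex
vector fields $Z_1,Z_2$ with $\Pi=Z_1\wedge Z_2$. Consequently
$\mathcal{F}=\exp(-\frac{\hbar}{2}Z_1\wedge Z_2)$ induces a complex twist star product on it.
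\end{proposition}

\begin{proof}
Choose a complex structure inducing the orientation of $\omega$. In positive genus the canonical
linear system has no base points, so there are holomorphic $1$-forms $\eta_1,\eta_2$ without
common zero. The complex $1$-forms $a=\eta_1+\bar\eta_2$ and
$b=\mathrm{i}(\bar\eta_1-\eta_2)$ are closed, and
\[
a\wedge b=\mathrm{i}\,(\eta_1\wedge\bar\eta_1+\eta_2\wedge\bar\eta_2)
\]
is a positive real area form. After rescaling $a$ it has the same integral as $\omega$. By
Moser's theorem we may then pull back $a$ and $b$ by a diffeomorphism to achieve
$a\wedge b=\omega$. The frame $Z_1,Z_2$ of $T\Sigma\otimes\C$ dual to $a,b$ satisfies
$\Pi=Z_1\wedge Z_2$, and $[Z_1,Z_2]=0$ since $a$ and $b$ are closed.
\end{proof}

\section{Solvability of the Symmetry}\label{sec:solv}

From now on $M$ is compact of dimension $2n$ and $(\g,r,\phi)$ is a reduced real symmetry with
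$\Pi=\phi(r)$. The aim of this section is to prove that $\g$ is solvable. We first describe $M$
inside $G$. Then we remove the compact part of a Levi factor, and finally its summands
$\mathfrak{sl}_2(\R)$.

By Palais' theorem \cite{Palais}, $\phi$ integrates to a right action of $G$ on $M$. This action
is transitive, as observed in \cite{BEWW}, because every $\phi_p$ is surjective. Let $p_0\in M$ be
the image of $\tilde p_0$, let $H$ be its stabilizer with identity component $H_0$, and put
$\h=\h_{p_0}$. Then $M=H\backslash G$, $\tilde M=H_0\backslash G$ and
$\h_{p_0g}=\Ad_{g^{-1}}\h$. Injectivity of $\phi$ means $\bigcap_p\h_p=0$.

\begin{lemma}\label{lem:section}
The map $D$ is a section of $G\to\tilde M$. Its image $\Lambda$ is a closed submanifold, and
multiplication $H_0\times\Lambda\to G$ is a diffeomorphism. The set $\Gamma=\Lambda\cap H$ is a
discrete subgroup of $G$ isomorphic to $\pi_1(M)$, it preserves $\Lambda$, and $D$ induces a
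symplectomorphism $(M,\omega)\cong(\Gamma\backslash\Lambda,\beta^L)$.
\end{lemma}

\begin{proof}
Let $c$ be a path in $\tilde M$ starting at $\tilde p_0$. Both $c(t)$ and $\tilde p_0D(c(t))$ are
integral curves of the time-dependent vector field $\phi(\theta(\dot c(t)))$, so they coincide.
Thus $D$ is a section of the principal $H_0$-bundle $G\to\tilde M$, which gives the statements on
$\Lambda$. A deck transformation $\gamma$ preserves $\theta$, whence
$D\circ\gamma=D(\gamma\tilde p_0)\,D$. Therefore $\gamma\mapsto D(\gamma\tilde p_0)$ is an
injective homomorphism. Its image is the image under $D$ of the fiber over $p_0$, which is the
discrete set $\Lambda\cap H$.
\end{proof}

Next we recall the affine action associated with a symplectic Lie group (c.f. \cite{Chu,LM}).
Define $Q\colon G\to\g^*$ by $Q(e)=0$ and $\dd\langle Q,\xi\rangle=\ins_{\xi^R}\beta^L$. Then
\[
g\cdot\alpha=\alpha\circ\Ad_{g^{-1}}+Q(g)
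\]
is an affine action of $G$ on $\g^*$ with $Q(g)=g\cdot0$. For $\alpha\in\g^*$ put
\[
\beta_\alpha(\xi,\eta)=\beta(\xi,\eta)+\alpha([\xi,\eta]),\qquad
P(\alpha)=\mathrm{Pf}(\beta_\alpha),
\]
where the Pfaffian refers to a fixed basis of $\g$. The infinitesimal action of $\eta\in\g$ at
$\alpha$ is $\eta\cdot\alpha=\beta_\alpha(\cdot,\eta)$. Comparing this with the definition of $Q$
gives
\begin{equation}\label{eq:betaQ}
\beta_{Q(g)}(\xi,\eta)=\beta^L_g(\xi^R,\eta^R)=\beta(\Ad_{g^{-1}}\xi,\Ad_{g^{-1}}\eta).
\end{equation}
The points with $P\neq0$ are precisely those with an open orbit. Hence $Q(G)$ is the connected
component of $0$ in $\{P\neq0\}$.

Let $W\subseteq\g^*$ be the annihilator of $\h$. At $g\in\Lambda$ the left translate of
$T_g\Lambda$ to $e$ is $\theta(T_{p_0g}M)$, the $\beta$-orthogonal space of $\Ad_{g^{-1}}\h$. In
other words,
\begin{equation}\label{eq:orth}
T_g\Lambda=\{\xi^R(g)\mid\xi\in\h\}^{\perp}\quad\text{with respect to }\beta^L.
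\end{equation}
So $\langle Q,\xi\rangle$ is constant on $\Lambda$ for $\xi\in\h$, and $Q(\Lambda)\subseteq W$.

The following lemma is a variant of results of Ono \cite{Ono} and of Lupton and Oprea \cite{LO} on
circle actions. It only uses Theorem~\ref{thm:general}~i.).

\begin{lemma}\label{lem:Killing}
Let $X$ be a Killing vector field for some Riemannian metric on $M$ and let $\bar\omega$ be a closed
$2$-form cohomologous to $\omega$. If $\ins_X\bar\omega$ is exact, then $X=0$.
\end{lemma}

\begin{proof}
Assume $X\neq0$. Then $X$ is non-zero on a dense set. It suffices to find a closed form $\omega'$
cohomologous to $\omega$ with $\ins_X\omega'=0$, since then $\omega'^n=0$, contradicting
$\int_M\omega^n\neq0$. Write $\ins_X\bar\omega=\dd\mu$ and note that $X(\mu)=0$ and
$\Lie_X\bar\omega=0$.

\textbf{$X$ has no zero:} the $1$-form $a=\langle X,\cdot\rangle/|X|^2$ satisfies $a(X)=1$ and
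$\Lie_Xa=0$. Hence $\omega'=\bar\omega+\dd(\mu a)$ has the required property.

\textbf{$X$ has a zero:} the closure of the flow of $X$ in the isometry group is a torus $T$ which
preserves $\bar\omega$. It has a fixed point, so its action lifts to $\tilde M$, where it commutes
with the deck transformations. By Theorem~\ref{thm:general} and averaging, $\bar\omega=\dd\eta$ on
$\tilde M$ for a $T$-invariant form $\eta$. For a deck transformation $\gamma$ write
$\gamma^*\eta-\eta=\dd f_\gamma$. The function $X(f_\gamma)$ is constant because $\dd f_\gamma$ is
invariant, and it vanishes at the zeros of $X$. So $X(f_\gamma)=0$. Choose a $T$-invariant function
$\chi$ with compact support on $\tilde M$ such that $\sum_\gamma\gamma^*\chi=1$. The form
\[
\eta'=\sum_\gamma\gamma^*(\chi\eta)=\eta+\sum_\gamma(\gamma^*\chi)\,\dd f_\gamma
\]
descends to $M$, and
$\omega'=\bar\omega-\dd\eta'=-\sum_\gamma\dd(\gamma^*\chi)\wedge\dd f_\gamma$ is annihilated by
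$\ins_X$.
\end{proof}

Fix a Levi decomposition $\g=\mathfrak{s}\ltimes\mathfrak{r}$.

\begin{lemma}\label{lem:Levi}
There is a $k\geq0$ with $\mathfrak{s}\cong\mathfrak{sl}_2(\R)^k$. The manifolds $G$, $H_0$ and
$\tilde M$ are contractible.
\end{lemma}

\begin{proof}
Suppose that $\mathfrak{k}\subseteq\g$ is a non-zero compact semisimple subalgebra. The simply
connected group integrating $\mathfrak{k}$ is compact and acts on $M$. Average a metric and
$\omega$ over it, obtaining $\bar\omega$. For $X,Y\in\phi(\mathfrak{k})$ the form
$\ins_{[X,Y]}\bar\omega=\dd\,\ins_X\ins_Y\bar\omega$ is exact, so $[X,Y]=0$ by
Lemma~\ref{lem:Killing}. This contradicts the injectivity of $\phi$.

The only real simple Lie algebra for which the compact part of a Cartan decomposition is Abelian is
$\mathfrak{sl}_2(\R)$. This proves the first claim. It follows that $G$ is diffeomorphic to a
Euclidean space, and $H_0$ and $\tilde M$ are retracts of $G$ by Lemma~\ref{lem:section}.
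\end{proof}

We turn to the isotropy algebras. The first step of the next proof is the fixed point argument for
triangular groups (c.f. \cite{Vinberg}). For solvable $\g$, statements i.) and ii.) are in the spirit
of Mostow's structure theory \cite{Mostow54}.

\begin{lemma}\label{lem:isotropy}
\begin{enumerate}
\item The ideal $\mathfrak{n}=[\g,\mathfrak{r}]$ normalizes every $\h_p$.
\item For $\xi\in\h$ all eigenvalues of $\ad_\xi$ on $\g$ are real.
\item $\Lambda=Q^{-1}(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{i.)} Let $\mathfrak{b}\subseteq\mathfrak{s}$ be the sum of the upper triangular subalgebras of
the $k$ summands, and let $V=\Lambda^{\dim\h}\g$. On the composition factors of the $\g$-module $V$,
the ideal $\mathfrak{n}$ acts as zero and $\mathfrak{b}$ is triangular over $\R$. Hence
$\mathfrak{b}+\mathfrak{n}$ preserves a complete flag $V_1\subset V_2\subset\cdots$ of $V$. The
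subalgebras $\h_p$ form a compact $G$-orbit $Y\subseteq\mathbb{P}(V)$. Let $j$ be minimal with
$Y\cap\mathbb{P}(V_j)\neq\emptyset$. This intersection is a compact subset of the affine space
$\mathbb{P}(V_j)\setminus\mathbb{P}(V_{j-1})$, and it is invariant under $\exp(t\xi)$ for
$\xi\in\mathfrak{b}+\mathfrak{n}$. The affine coordinates of an orbit of this one-parameter group are
linear combinations of functions $t^me^{at}$ with $a\in\R$. Being bounded on $\R$, they are constant.
So $\mathfrak{b}+\mathfrak{n}$ normalizes some $\h_p$. Since $\mathfrak{n}$ is an ideal, it normalizes
all of them.

\textbf{ii.)} The statement is invariant under conjugation, so we may assume that the normalizer
$\mathfrak{p}$ of $\h$ contains $\mathfrak{b}+\mathfrak{n}$. Let $\xi\in\h$ and consider the filtration
\[
\h\subseteq\mathfrak{p}\subseteq\mathfrak{p}+\mathfrak{r}\subseteq\g.
\]
The operator $\ad_\xi$ is zero on $\mathfrak{p}/\h$. It is zero on
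$(\mathfrak{p}+\mathfrak{r})/\mathfrak{p}$ because $[\g,\mathfrak{r}]\subseteq\mathfrak{p}$. The image
of $\mathfrak{p}$ in $\mathfrak{s}$ contains $\mathfrak{b}$, so it is a sum of upper triangular
subalgebras and full summands. Hence $\g/(\mathfrak{p}+\mathfrak{r})$ is a sum of one-dimensional
$\mathfrak{p}$-modules. Altogether, $\ad_\xi$ has real eigenvalues on $\g/\h$.

Write $\g_\C=U_0\oplus U_1$, where $U_0$ and $U_1$ are the sums of the generalized eigenspaces of
$\ad_\xi$ for real and non-real eigenvalues. We have just shown $U_1\subseteq\h_\C$. Since
$[U_0,U_1]\subseteq U_1$, the subalgebra generated by $U_1$ is an ideal of $\g_\C$ contained in $\h_\C$.
It then lies in every $(\h_p)_\C$, so $U_1=0$.

\textbf{iii.)} A non-zero semisimple Lie algebra contains elements with non-real adjoint eigenvalues.
So $\h$ is solvable by ii.). A simply connected solvable Lie group whose adjoint operators have real
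eigenvalues has a bijective exponential map \cite{Dixmier}, and this applies to $H_0$. By
Lemma~\ref{lem:section} any $g\in G$ is therefore of the form $\exp(\xi)\lambda$ with $\xi\in\h$ and
$\lambda\in\Lambda$. For $\eta\in\h$ we obtain from $Q(\lambda)\in W$ and \eqref{eq:betaQ}
\[
\langle Q(g),\eta\rangle=\langle Q(\exp\xi),\eta\rangle=\beta(A\eta,\xi),\qquad
A=\int_0^1e^{-t\,\ad_\xi}\,\dd t.
\]
By ii.) the operator $A$ is invertible on $\h$, and $\beta|_\h$ is non-degenerate by
Proposition~\ref{prop:MC}. Thus $Q(g)\in W$ if and only if $\xi=0$.
\end{proof}

\begin{theorem}\label{thm:solvable}
The reduced symmetry $\g$ is solvable.
\end{theorem}

\begin{proof}
Assume $k>0$. Let $\xi=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ in one summand of
$\mathfrak{s}$, let $z=\exp(2\pi\xi)\in G$, and let $F_t$ be the flow of $X=\phi(\xi)$. We verify the
hypotheses of Lemma~\ref{lem:Killing} for $X$, in three steps. The conclusion $X=0$ then contradicts
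the injectivity of $\phi$.

\textbf{The averaged form:} finite-dimensional representations of $\mathfrak{sl}_2(\R)$ integrate to
$\mathrm{SL}_2(\R)$. Hence $z$ acts trivially in the adjoint representation and in the affine action,
that is, $\Ad_z=\mathrm{id}$ and $Q(z)=0$. Choose an inner product on $\g^*$ which is invariant under the
circle group $\Ad_{\exp(t\xi)}$. Pulling it back by the injections $\phi_p^*\colon T_p^*M\to\g^*$ gives
a Riemannian metric for which $X$ is Killing. Moreover $F_{2\pi}$ preserves all vector fields in
$\phi(\g)$, and with them $\omega$ and $\theta$. Thus
\[
\bar\omega=\frac{1}{2\pi}\int_0^{2\pi}F_t^*\omega\,\dd t
\]
is invariant under the flow and cohomologous to $\omega$.

\textbf{A second form on $E=\Gamma\backslash G$:} the projection $q\colon E\to M$ is equivariant and has
the section $s$ induced by $D$, with image $\Gamma\backslash\Lambda$. Both maps are homotopy
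equivalences, as the fiber $H_0$ is contractible. Let $Z$ be the vector field on $E$ induced by $\xi^L$
and $\Phi_t$ its flow. Since $Q(gz)=Q(g)$, Lemma~\ref{lem:isotropy}~iii.) gives $\Lambda z=\Lambda$, and
therefore
\begin{equation}\label{eq:equiv}
\Phi_{2\pi}\circ s=s\circ F_{2\pi}.
\end{equation}
By Whitehead's lemma $\mathfrak{s}$ has a fixed point $\alpha\in\g^*$ for the affine action. This means
$\beta_\alpha(\cdot,\xi)=0$. So the closed $2$-form $\beta_\alpha^L$ on $E$ satisfies
$\ins_Z\beta^L_\alpha=0$. By \eqref{eq:MC},
\[
s^*\beta_\alpha^L=\omega-\dd(\alpha\circ\theta),
\]
which is $F_{2\pi}$-invariant and cohomologous to $\bar\omega$.

\textbf{Exactness of $\ins_X\bar\omega$:} write $\bar\omega-s^*\beta^L_\alpha=\dd\tau$. Averaging over
the compact group generated by the isometry $F_{2\pi}$, we may assume $F_{2\pi}^*\tau=\tau$. As $s$ is a
homotopy equivalence, there is a $1$-form $\sigma$ on $E$ with
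$q^*\bar\omega-\beta^L_\alpha=\dd\sigma$. Subtracting the closed form $q^*(s^*\sigma-\tau)$ from
$\sigma$, we achieve $s^*\sigma=\tau$. Now
\[
q^*\ins_X\bar\omega=\ins_Z\dd\sigma=\Lie_Z\sigma-\dd(\sigma(Z)),
\]
and the left-hand side is invariant under $\Phi_t$. Applying $\int_0^{2\pi}\Phi_t^*\,\dd t$ yields
\[
2\pi\,q^*\ins_X\bar\omega=\Phi_{2\pi}^*\sigma-\sigma-\dd f
\]
for a function $f$ on $E$. We pull back by $s$ and use \eqref{eq:equiv} to obtain
$2\pi\,\ins_X\bar\omega=F_{2\pi}^*\tau-\tau-\dd(f\circ s)=-\dd(f\circ s)$.
\end{proof}

\section{Unimodularity and the Classification}\label{sec:class}

A symplectic Lie group with a cocompact discrete subgroup is unimodular, and it is classical that it is
then solvable and that its affine structure is complete (c.f. \cite{Chu,LM}). Polynomial Poisson
structures on such quotients are studied in \cite{BM}. In our situation $H$ need not be discrete, and we
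argue in the opposite order, from solvability to unimodularity. We keep the notation of
Section~\ref{sec:solv}.

\begin{proposition}\label{prop:unimodular}
The Lie algebra $\g$ is unimodular and $Q\colon G\to\g^*$ is a diffeomorphism. The $G$-invariant
symplectic form $\Omega=Q_*\beta^L$ has polynomial coefficients. The group $\Gamma$ preserves $W$, and
$Q\circ D$ induces a symplectomorphism
\[
(M,\omega)\cong(\Gamma\backslash W,\Omega|_W).
\]
\end{proposition}

\begin{proof}
A compact homogeneous space of a connected solvable Lie group has a finite invariant measure
\cite{Mostow62}. So there is a $G$-invariant volume form $\nu$ on $M$. Let $g\in\Lambda$ and identify
$T_gG$ with $\g$ by right-invariant vector fields. Then the kernel of the tangent map of $G\to M$ is
$\h$, and the pullback of $\nu$ is an element of $\Lambda^{2n}(\g/\h)^*$ which does not depend on $g$.
By \eqref{eq:betaQ} and \eqref{eq:orth}, the form $\beta_{Q(g)}$ is the orthogonal sum of its
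restrictions to $\h$ and to $T_g\Lambda$. The first is $\beta|_\h$, because $Q(g)$ vanishes on the
subalgebra $\h$. The second corresponds to $\omega$. The Pfaffian is multiplicative, so
\[
\omega^n_{p_0g}=c\,P(Q(g))\,\nu_{p_0g}\qquad\text{for all }g\in\Lambda,
\]
with a constant $c\neq0$. Since $M$ is compact, $|P|$ is bounded and bounded away from zero on
$Q(\Lambda)$.

By Lemma~\ref{lem:isotropy}~iii.) we have $Q(\Lambda)=Q(G)\cap W$, which is open in $W$. It is also
closed: a limit point satisfies $P\neq0$ and hence lies in the component $Q(G)$ of $\{P\neq0\}$. Thus
$Q(\Lambda)=W$. The polynomial $P$ is then bounded on $W$, so it is constant there. In particular, its
differential at $0$ vanishes on the annihilator of $\h_{p_0}$.

The point $p_0$ was arbitrary and $P$ does not depend on it. As $\bigcap_p\h_p=0$, the annihilators of the
$\h_p$ span $\g^*$. Therefore $\dd P$ vanishes at $0$. By \eqref{eq:betaQ},
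\[
P(Q(g))=\det(\Ad_g)^{-1}P(0),
\]
and differentiating at $e$ shows $\mathrm{tr}\,\ad_\xi=0$ for all $\xi\in\g$. Now the same formula shows
that $P$ is constant on the open set $Q(G)$, hence everywhere. So $Q(G)=\g^*$, and the orbit map $Q$ is a
covering of a vector space, i.e. a diffeomorphism.

We have $\Omega_\alpha(\xi\cdot\alpha,\eta\cdot\alpha)=\beta_\alpha(\xi,\eta)$, so the matrix of
$\Omega_\alpha$ is, up to sign, the inverse of that of $\beta_\alpha$. It is polynomial in $\alpha$ because
$\det\beta_\alpha=P^2$ is constant. The last statement follows from Lemma~\ref{lem:section} and the
equivariance of $Q$.
\end{proof}

It remains to find a Lie group which acts simply transitively on $W$. We modify $G$ by a compact torus in
its algebraic hull, a standard technique for solvable groups (c.f. \cite{Auslander,FG}).

\begin{proposition}\label{prop:cover}
There is a closed group $G'$ of affine transformations of $\g^*$ which preserves $W$ and $\Omega$, acts simply
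transitively on $W$, and contains a normal subgroup $\Gamma'$ of $\Gamma$ with $\Gamma/\Gamma'$ finite and
Abelian.
\end{proposition}

\begin{proof}
Regard $G$ as a simply transitive subgroup of $\mathrm{Aff}(\g^*)$ and let $\mathbf{G}$ be the identity
component, in the usual topology, of its real Zariski closure. Then $[\mathbf{G},\mathbf{G}]=[G,G]$ by
Chevalley's theorem, and $\mathbf{G}$ preserves the polynomial form $\Omega$. A maximal compact subgroup $T$ of
the connected solvable group $\mathbf{G}$ is a torus. It has a fixed point in $\g^*$, and after conjugating by
an element of $G$ we may assume that it fixes $0$.

Let $\mathbf{P}\subseteq\mathbf{G}$ consist of the elements whose linear part preserves $W$. This subgroup has
finitely many components, being defined by algebraic equations. It contains $H$, and it contains $[G,G]$ by
Lemma~\ref{lem:isotropy}~i.). So $A=\mathbf{G}/\mathbf{P}$ is a connected Abelian Lie group. The image of $G$ in
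$A$ is a continuous image of $H\backslash G$, hence it lies in the maximal torus $A_c$ of $A$. The map
$\pi_1(T)=\pi_1(\mathbf{G})\to\pi_1(A)$ has finite cokernel, so $T\to A_c$ is surjective. Choose a subtorus
$T'\subseteq T$ such that $T'\to A_c$ is a finite covering. Since $G$ is simply connected, $G\to A_c$ lifts to
a homomorphism $\kappa\colon G\to T'$. Set
\[
G^\kappa=\{g\,\kappa(g)^{-1}\mid g\in G\}\subseteq\mathbf{P}.
\]
For $t\in T'$ and $g\in G$ the element $t^{-1}gt$ differs from $g$ by an element of $[G,G]$, so
$\kappa(t^{-1}gt)=\kappa(g)$. This implies that $G^\kappa$ is a group. From $g\,\kappa(g)^{-1}\cdot0=Q(g)$ we
see that it is closed and acts simply transitively on $\g^*$.

An element $u\in\mathbf{P}$ maps $W$ to $W+u\cdot0$. Hence $G'=\{u\in G^\kappa\mid u\cdot0\in W\}$ is the
stabilizer of $W$ in $G^\kappa$, and it acts simply transitively on $W$. Finally $\Gamma\subseteq\mathbf{P}$, so
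$\kappa(\Gamma)$ lies in the finite kernel of $T'\to A_c$. The group $\Gamma'=\Gamma\cap\ker\kappa$ is contained
in $G^\kappa$ and preserves $W$, so it is contained in $G'$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $(M,\omega)$ carry a real twist star product and let $G$ integrate the reduced symmetry. Then $(G,\beta^L)$
is a symplectic Lie group, which is solvable by Theorem~\ref{thm:solvable} and unimodular by
Proposition~\ref{prop:unimodular}. The equation $\Pi=\phi(r)$ says that $G\to H\backslash G=M$ is a Poisson map.
Statement i.) is contained in Proposition~\ref{prop:unimodular}. For ii.) we identify $G'$ with $W$ by the orbit
map. Then $\Omega|_W$ is a left-invariant symplectic form on $G'$, and
$\Gamma'\backslash G'=\Gamma'\backslash W\to M$ is the required covering.

Conversely, let $G$ be a symplectic Lie group and $G\to M=H\backslash G$ a Poisson map. The left-invariant vector
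fields project to a symmetry of $M$, and $\Pi$ is the image of the $r$-matrix inverse to the symplectic form. By
Lemma~\ref{lem:r} there is a real twist star product on $M$. This applies in particular to compact quotients, and
the last assertion of the theorem follows from this and ii.).
\end{proof}

Only the equation $\Pi=\phi(r)$ with real $r$ and $\phi$ entered the proof. Hence Theorem~A also covers unitary
twists in the sense of \cite{Weber}~Sec.~2.6 on the complexification of a real symmetry, with $\xi^*=-\xi$ for real
$\xi$ and the normalization $f\star g-g\star f=\mathrm{i}\hbar\{f,g\}+\mathcal{O}(\hbar^2)$. Indeed, unitarity forces
the $r$-matrix of such a twist to be purely imaginary.

\section{Nilmanifolds, Four-Manifolds and Examples}\label{sec:ex}

In this last section we prove Theorem~B and show that the covering in Theorem~A is needed. For facts on discrete
subgroups of nilpotent and solvable Lie groups we refer to \cite{Rag}~Chap.~II and~III.

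\begin{proof}[Proof of Theorem B i.)]
Let $(M,\omega)=(\Gamma\backslash W,\Omega|_W)$ be as in Proposition~\ref{prop:unimodular}, with $\Gamma$ nilpotent.
By \cite{FGH}~Thm.~A, a compact complete affine manifold with nilpotent holonomy has unipotent linear holonomy. So the
Zariski closure $U$ of $\Gamma$ in $\mathrm{Aff}(W)$ is a simply connected nilpotent Lie group, in which $\Gamma$ is
discrete and cocompact. Like $\Gamma$, it acts properly on $W$. It acts freely since it has no non-trivial compact
subgroup. The compact aspherical manifolds $\Gamma\backslash U$ and $M$ have the same fundamental group, so
$\dim U=\dim W$. Hence all orbits are open and $U$ is simply transitive. It preserves the polynomial form
$\Omega|_W$, so $(M,\omega)$ is a compact quotient of $U$. The converse is part of Theorem~A.
\end{proof}

For instance, a symplectic form on a torus admits a real twist star product precisely if it is symplectomorphic to a
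constant one.

We recall that a $\mathbb{T}^2$-bundle over $\mathbb{T}^2$ is determined up to diffeomorphism by the extension
\begin{equation}\label{eq:ext}
1\to\Z^2\to\Gamma\to\Z^2\to1
\end{equation}
of fundamental groups and that every extension occurs (c.f. \cite{SF}). The total space is orientable if and only if the
monodromy $\rho$ takes values in $\mathrm{SL}_2(\Z)$. That these manifolds are symplectic is due to Geiges \cite{Geiges}.

\begin{proposition}\label{prop:bundles}
Every orientable $\mathbb{T}^2$-bundle over $\mathbb{T}^2$ has a symplectic form with a real twist star product.
\end{proposition}

\begin{proof}
We distinguish two cases, according to the class of \eqref{eq:ext} in $\mathrm{H}^2(\Z^2,\R^2_\rho)$.

\textbf{The class is non-zero:} by Poincar\'e duality $\R^2_\rho$ has non-zero coinvariants. As $\det\rho=1$, the
monodromy is unipotent. So $\Gamma$ is nilpotent and the bundle is the quotient of the Malcev completion of $\Gamma$. Every
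$4$-dimensional nilpotent Lie algebra has a dual basis with $\dd e^1=\dd e^2=0$, $\dd e^3=a\,e^1\wedge e^2$ and
$\dd e^4=b\,e^1\wedge e^3$, where $a,b\in\{0,1\}$. The form $e^1\wedge e^4+e^2\wedge e^3$ is symplectic, and Theorem~A applies.

\textbf{The class is zero:} then $\Gamma$ embeds in $\R^2\rtimes_\rho\Z^2$, and the bundle is the quotient of
$\R^2\times\R^2$ by transformations $(t,y)\mapsto(t+m,\rho(m)y+c)$ with $m\in\Z^2$. Up to sign, commuting elements of
$\mathrm{SL}_2(\R)$ lie in a common one-parameter subgroup. Thus $\rho(m)=(-1)^{k\cdot m}e^{(l\cdot m)B}$ for some $k\in\Z^2$,
$l\in\R^2$ and $B\in\mathfrak{sl}_2(\R)$. For $w\in\R^2$ define vector fields in the $y$-direction by
\[
C_w=\cos(\pi k\cdot t)\,e^{(l\cdot t)B}w,\qquad S_w=\sin(\pi k\cdot t)\,e^{(l\cdot t)B}w.
\]
They commute with each other and descend to the quotient, as do $\partial_{t_1}$ and $\partial_{t_2}$. We have
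\[
[\partial_{t_j},C_w]=l_jC_{Bw}-\pi k_jS_w,\qquad[\partial_{t_j},S_w]=l_jS_{Bw}+\pi k_jC_w,
\]
so all these fields span a Lie algebra $\g$. Since $\mathrm{tr}B=0$, the element
$r_0=C_{e_1}\wedge C_{e_2}+S_{e_1}\wedge S_{e_2}$ of $\Lambda^2\g$ is $\g$-invariant. Hence
$r=\partial_{t_1}\wedge\partial_{t_2}+r_0$ is a classical $r$-matrix. The bivector field it induces is
$\partial_{t_1}\wedge\partial_{t_2}+\partial_{y_1}\wedge\partial_{y_2}$, which is non-degenerate. We conclude by
Lemma~\ref{lem:r}.
\end{proof}

\begin{proof}[Proof of Theorem B ii.)]
One direction is Proposition~\ref{prop:bundles}. Conversely, let $\dim M=4$ and let $(M,\omega)$ carry a real twist star
product. By Theorem~A~ii.) a finite covering of $M$ is parallelizable, so the Euler characteristic and the signature of $M$
vanish. Since $[\omega]^2\neq0$ we get $b_2\geq2$, and then $b_1=1+b_2/2\geq2$.

The group $\Gamma=\pi_1(M)$ is a discrete subgroup of a connected solvable Lie group, hence polycyclic. As $M$ is aspherical,
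$\Gamma$ is torsion-free of Hirsch length $4$. The kernel $K$ of a surjection $\Gamma\to\Z^2$ is torsion-free of Hirsch length
$2$, so it is $\Z^2$ or the Klein bottle group. Orientability of $M$ gives
\[
0\neq\mathrm{H}^4(\Gamma,\R)=\mathrm{H}^2(\Z^2,\mathrm{H}^2(K,\R)).
\]
This forces $K=\Z^2$ with monodromy in $\mathrm{SL}_2(\Z)$. Thus $\Gamma$ is also the fundamental group of an orientable
$\mathbb{T}^2$-bundle $M'$ over $\mathbb{T}^2$. By Proposition~\ref{prop:bundles} and Theorem~A, both $M$ and $M'$ are compact
homogeneous spaces of connected solvable Lie groups. Two such spaces with isomorphic fundamental groups are diffeomorphic by
Mostow's theorem \cite{Mostow54} (see also \cite{Baues}).
\end{proof}

\begin{example}\label{ex:sharp}
\begin{enumerate}
\item \textbf{A twist star product on a manifold which is not a compact quotient.}
Let $A\in\mathrm{SL}_2(\Z)$ have eigenvalues $-\lambda^{\pm1}$ with $\lambda>1$, and let $M$ be the torus bundle with
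fundamental group $\Gamma=(\Z^2\rtimes_A\Z)\times\Z$. It carries a real twist star product by
Proposition~\ref{prop:bundles}. Suppose that $M=\Gamma\backslash G$ for a symplectic Lie group $G$. Then $G$ has dimension $4$
and is solvable by Theorem~\ref{thm:solvable}. The logarithms of $[\Gamma,\Gamma]\cong\Z^2$ span a plane in $[\g,\g]$ on which
some $\Ad_\gamma$ has the eigenvalues $-\lambda^{\pm1}$. On each composition factor of $\g$, the connected group $G$ acts either
by positive scalars on a line or by complex scalars on a plane. So negative eigenvalues have even multiplicity, and $1$ is not an
eigenvalue of $\Ad_\gamma$. This is absurd, since $G$ acts trivially on $\g/[\g,\g]\neq0$.

\item \textbf{A finite quotient of a torus without a real twist star product.}
The symplectic involutions
\[
z\mapsto(z_1+\tfrac12,-z_2,-z_3),\qquad z\mapsto(-z_1,z_2+\tfrac12,-z_3+\tfrac12)
\]
generate a free action of $(\Z/2)^2$ on $(\C/\Z[\mathrm{i}])^3$. The quotient has $b_1=0$. On the other hand, a compact manifold
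with a real twist star product has $b_1\geq1$. Indeed, its fundamental group is a non-trivial subgroup of a simply connected
solvable Lie group, so it maps non-trivially to one of the vector groups which are the successive quotients of the derived series.
\end{enumerate}
\end{example}

\begin{thebibliography}{99}

\bibitem{Auslander} L. Auslander: \emph{An exposition of the structure of solvmanifolds I}.
Bull. Amer. Math. Soc. 79 (1973), 227--261.

\bibitem{Baues} O. Baues: \emph{Infra-solvmanifolds and rigidity of subgroups in solvable linear algebraic groups}.
Topology 43 (2004), 903--924.

\bibitem{BEWW} P. Bieliavsky, C. Esposito, S. Waldmann and T. Weber: \emph{Obstructions for twist star products}.
Lett. Math. Phys. 108 (2018), 1341--1350.

\bibitem{Boucetta} M. Boucetta: \emph{Solutions of the classical Yang-Baxter equation and noncommutative deformations}.
arXiv:math/0511500.

\bibitem{BM} M. Boucetta and A. Medina: \emph{Polynomial Poisson structures on affine solvmanifolds}. arXiv:0802.0357.

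\bibitem{Chu} B.-Y. Chu: \emph{Symplectic homogeneous spaces}. Trans. Amer. Math. Soc. 197 (1974), 145--159.

\bibitem{DW} F. D'Andrea and T. Weber: \emph{Twist star products and Morita equivalence}.
C. R. Acad. Sci. Paris 355 (2017), 1178--1184.

\bibitem{Dixmier} J. Dixmier: \emph{L'application exponentielle dans les groupes de Lie r\'esolubles}.
Bull. Soc. Math. France 85 (1957), 113--121.

\bibitem{Dr} V. G. Drinfel'd: \emph{Constant quasiclassical solutions of the Yang-Baxter quantum equation}.
Soviet Math. Dokl. 28 (1983), 667--671.

\bibitem{ESW} C. Esposito, J. Schnitzer and S. Waldmann: \emph{A universal construction of universal deformation formulas,
Drinfeld twists and their positivity}. Pacific J. Math. 291 (2017), 319--358.

\bibitem{FG} D. Fried and W. Goldman: \emph{Three-dimensional affine crystallographic groups}. Adv. Math. 47 (1983), 1--49.

\bibitem{FGH} D. Fried, W. Goldman and M. W. Hirsch: \emph{Affine manifolds with nilpotent holonomy}.
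Comment. Math. Helv. 56 (1981), 487--523.

\bibitem{Geiges} H. Geiges: \emph{Symplectic structures on $T^2$-bundles over $T^2$}. Duke Math. J. 67 (1992), 539--555.

\bibitem{LM} A. Lichnerowicz and A. Medina: \emph{On Lie groups with left-invariant symplectic or K\"ahlerian structures}.
Lett. Math. Phys. 16 (1988), 225--235.

\bibitem{LO} G. Lupton and J. Oprea: \emph{Cohomologically symplectic spaces: toral actions and the Gottlieb group}.
Trans. Amer. Math. Soc. 347 (1995), 261--288.

\bibitem{Mostow54} G. D. Mostow: \emph{Factor spaces of solvable groups}. Ann. of Math. 60 (1954), 1--27.

\bibitem{Mostow62} G. D. Mostow: \emph{Homogeneous spaces with finite invariant measure}. Ann. of Math. 75 (1962), 17--37.

\bibitem{Ono} K. Ono: \emph{Obstruction to circle group actions preserving symplectic structure}.
Hokkaido Math. J. 21 (1992), 99--102.

\bibitem{Palais} R. S. Palais: \emph{A global formulation of the Lie theory of transformation groups}.
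Mem. Amer. Math. Soc. 22 (1957).

\bibitem{Rag} M. S. Raghunathan: \emph{Discrete Subgroups of Lie Groups}. Springer, 1972.

\bibitem{SF} K. Sakamoto and S. Fukuhara: \emph{Classification of $T^2$-bundles over $T^2$}. Tokyo J. Math. 6 (1983), 311--327.

\bibitem{Vinberg} E. B. Vinberg: \emph{The Morozov-Borel theorem for real Lie groups}. Soviet Math. Dokl. 2 (1961), 1416--1419.

\bibitem{WeberMaster} T. Weber: \emph{Star Products that can not be induced by Drinfel'd Twists}. Master thesis, arXiv:1608.02504.

\bibitem{Weber} T. Weber: \emph{Braided Commutative Geometry and Drinfel'd Twist Deformations}. PhD thesis, Naples, 2019,
arXiv:2002.11478.

\bibitem{ZB} P. B. Zwart and W. M. Boothby: \emph{On compact, homogeneous symplectic manifolds}.
Ann. Inst. Fourier 30 (1980), 129--157.

\end{thebibliography}

\end{document}
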